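# A heat-capacity rule for detecting metastable phases by complex Lee-Yang zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies suggest that metastable phases (MPs) occupy regions of the complex temperature plane bounded by Lee-Yang zeros (LYZs). We determine when this is so. Near multiphase coexistence, a phase is hidden from the zeros precisely when some mixture of the other phases, at the same energy, has both lower free energy and lower heat capacity, borderline equalities aside. We prove this rule for any number of phases in two settings: energy histograms whose peaks obey a central limit theorem, and short-range lattice models of Pirogov-Sinai type in the thermodynamic limit. For three phases the zeros branch at height $d_{\rm BP}\simeq\sqrt{2\delta/K}$, where $\delta$ is the free-energy excess of the MP and $K$ is its heat-capacity deficit. Both quantities can be read off the zeros. We also give a lattice model whose MP has arbitrarily small excess but occupies no point of the complex plane.

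*Introduction*—An equilibrium phase diagram records only the phase of lowest free energy. The zeros of the partition function [1] retain more information. Dong *et al.* [2] observed numerically, in a three-Gaussian-peak model and a driven Langevin system, that an MP occupies a domain beyond a fork in the line of zeros. The fork descends to the real axis as the MP stabilizes. They proposed its height $d_{\rm BP}$ as a measure of stability, and interpreted driving as a complex thermal field. This picture has since prompted the question of whether complex-temperature phases of the Potts model have metastable continuations [3]. It remained unknown which MPs produce a fork, and what its height measures.

Zeros of three-peak distributions were studied phenomenologically by Lee [4]. Biskup *et al.* [5–7] proved that zeros accumulate on complex coexistence curves, and found bifurcations in the Blume-Capel and Potts models. Their general description of multiple points requires the derivatives of the coexisting free energies to form a strictly convex polygon in $\mathbb C$. At a real triple point these derivatives are collinear, so the description excludes the point where an MP stabilizes.

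Here, we solve this degenerate case. The answer extends the common-tangent construction of Gibbs, with heat capacity as a second coordinate. It gives the mechanism behind Ref. [2], a formula for $d_{\rm BP}$, and an open class of MPs that the method misses. Throughout, "metastable" means having a positive free-energy excess; we make no claim about lifetimes. The theorems are proved in the Appendices.

*Lever rule at complex temperature*—Write $z=\tilde\beta-\beta_0=x+iy$. Consider $r$ phases of a system of size $N$. They have distinct energies $e_j$ and energy variances $c_j=k_BT^2C_j$ per particle, where $C_j$ is the heat capacity. An imaginary part $y$ damps phase $j$ by about $e^{-Nc_jy^2/2}$, and therefore favors small heat capacity.

The phases of highest and lowest energy prevail on either side of $\beta_0$, so let $j$ be any other phase. A *mixture* for $j$ is a probability vector $p$ on the phases $k\ne j$ with $\sum_kp_ke_k=e_j$. Let $\Delta_j(p)$ be the dimensionless free-energy excess of $j$ over the mixture, specified below for each setting. Define

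$$K_j(p)=\sum_kp_kc_k-c_j,\qquad G_j(t)=\min_p\,[\,tK_j(p)-\Delta_j(p)\,].\tag{1}$$

The condition $G_j(0)>0$ is the ordinary common-tangent condition for stability. We shall see that $G_j(t)>0$ is the condition at complex temperature, with $t\propto y^2$. By convex duality (Appendix A),

$$G_j(t)>0\text{ for some }t\ge0\iff\text{no mixture has }\Delta_j(p)\ge0\text{ and }K_j(p)\le0.\tag{2}$$

For three phases I, II, III with $e_1>e_2>e_3$, the only mixture for phase II is given by the lever rule:

$$\lambda_1=\frac{e_2-e_3}{e_1-e_3},\qquad\lambda_3=1-\lambda_1,\qquad K=\lambda_1c_1+\lambda_3c_3-c_2.\tag{3}$$

*Multi-peak model*—Let the energy distribution at $\beta_0$ be a sum of $r$ peaks whose weights tend to $w_j>0$. Assume that in peak $j$ the variable $(E-Ne_{j,N})/\sqrt N$ tends in law to a centered Gaussian of variance $c_j$, with $e_{j,N}\to e_j$. Assume also that $\langle e^{a|E|/N}\rangle$ stays bounded for every $a$. Put $Z_N(z)=\langle e^{-zE}\rangle$ and

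$$\xi=Nx,\qquad t=Ny^2/2,\qquad W_j=w_je^{-e_j\xi-c_jt}.$$

The domain of peak $j$ is $\Omega_j=\{(\xi,t):t\ge0,\ W_j>\sum_{k\ne j}W_k\}$.

**Theorem 1.**

(a) Compact subsets of $\Omega_j$ contain no zeros of $Z_N$ for large $N$.

(b) If $e_2-e_1,\dots,e_r-e_1$ are rationally independent, as they are for almost all energies, every point outside $\bigcup_j\Omega_j$ is a limit of zeros.

(c) $\Omega_j$ meets height $t$ if and only if $G_j(t)>0$, where

$$\Delta_j(p)=\sum_kp_k\ln(w_k/p_k)-\ln w_j.\tag{4}$$

Thus Eq. (2) decides whether peak $j$ has a domain. For three peaks with $K>0$ and $\Delta_2>0$, the domain of phase II begins at

$$d_{\rm BP}^2=\frac{2}{NK}\left[\ln\frac{w_1^{\lambda_1}w_3^{\lambda_3}}{w_2}-\lambda_1\ln\lambda_1-\lambda_3\ln\lambda_3\right].\tag{5}$$

The last two terms are a mixing entropy, which shifts the apparent triple point of a finite system. Dominance of one term over all others is known as lopsidedness in the theory of amoebas, where the same entropic threshold occurs [8]. The use of Kronecker's theorem in part (b) is classical for exponential sums [9].

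For exactly Gaussian peaks, (a) and (c) hold without a limit, with $N=1$ and $t=(y^2-x^2)/2$. This solves the toy model of Ref. [2]. Its peaks have centers $225,150,75$, widths $10,5,10$ and heights $1,A_2,1$, so its zeros obey

$$\cosh75z=-\tfrac14A_2\,e^{-75z^2/2}.$$

For $A_2<4$, the sign changes of $\cos75y$ place zeros along the imaginary axis up to within one period of

$$d_{\rm BP}=\sqrt{\tfrac{2}{75}\ln(4/A_2)}.\tag{6}$$

Above this height the axis lies in $\Omega_2$. Equation (6) vanishes at $\ln A_2=\ln4\approx1.386$, which accounts for the triple point at $1.38$ in Ref. [2].

The fork exists because the middle peak was chosen to be the narrowest. With widths $5,10,5$, the zeros instead obey $\cosh75z=-A_2e^{75z^2/2}$. Take $A_2<1$ and a rectangle $|x|\le1$, $m\pi\le75y\le(m+1)\pi$, with $m$ an integer. On its horizontal sides $|\cosh75z|=\cosh75x\ge e^{75x^2/2}$, and on its vertical sides $|\cosh75z|\ge\sinh75>e^{75/2}$. By Rouché's theorem the rectangle contains exactly one zero, and the symmetry $z\to-\bar z$ puts it on the imaginary axis. The zeros in this strip therefore form a single straight line, with no fork at any height.

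*Short-range lattice systems*—At a fixed excess per site, an MP has exponentially small weight and Theorem 1 does not apply. To treat this regime, consider a finite-range, translation-invariant model with finitely many spin values. It lives on a torus of $N=L^D$ sites, $D\ge2$. We assume that:

- The local weights are holomorphic for $|z|<1$ and nonnegative for real $z$.
- There are $r$ constant ground states, with weights $\theta_j=e^{\psi_j}$ per site and $|\psi_j|\le M$.
- Every contour $Y$, a connected region of deviation from the ground states, has weight $|\omega_Y|\le e^{-\tau|Y|}$. Here $\tau$ is large, depending on $D$, $M$, the range and the number of spin values.

Such a model has $C^4$ functions $f_j(z)$ on $|z|<1/2$, the real parts of the metastable pressures. Set $F=\max_jf_j$, $\delta_j=F(0)-f_j(0)$ and $\epsilon=\max_j\delta_j$. Appendix D establishes two properties.

**(R1)** On compact sets where $f_j>f_k$ for all $k\ne j$, one has $|Z_N|=e^{Nf_j}(1+o(1))$. We say that phase $j$ *owns* these points.

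**(R2)** With bounded real coefficients,

$$f_j(z)={\rm Re}\big[f_j(0)-e_jz+\tfrac12c_jz^2+b_jz^3\big]+O(|z|^4+\epsilon^4),\tag{7}$$

and the gradient of the remainder is $O(|z|^3+\epsilon^4)$. The constants are uniform over the class.

Here $e_j$ and $c_j$ refer to phase $j$ with droplets of diameter above $1/(4\epsilon)$ excluded. We assume that the $e_j$ are distinct, and now use $\Delta_j(p)=\delta_j-\sum_kp_k\delta_k$ in Eq. (1).

**Theorem 2.** There are $\epsilon_0,y_0,C>0$, depending only on the constants in (R2) and the smallest gap $|e_j-e_k|$, such that the following holds for $\epsilon\le\epsilon_0$ in the box $|x|,|y|<y_0$.

(a) As $N\to\infty$, the zeros accumulate exactly at the points owned by no phase. On an arc between phases $j$ and $k$, their density per site and unit length is $|\nabla(f_j-f_k)|/2\pi$.

(b) Phase $j$ owns a point at height $y$ if $G_j(y^2/2)>C(\epsilon^2+y^4)$. It owns none if $G_j(y^2/2)<-C(\epsilon^2+y^4)$.

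The rule follows by letting $\epsilon\to0$ with $e_k$, $c_k$ and $\delta_k/\epsilon$ converging and the energies remaining distinct. If, in the limit, no mixture has $\Delta_j/\epsilon\ge0$ and $K_j\le0$, then phase $j$ owns a domain at height $O(\sqrt\epsilon)$. If some mixture has $\Delta_j/\epsilon>0$ and $K_j<0$, then phase $j$ owns nothing in a box of fixed size.

For three phases we obtain the full local structure. Choose $\beta_0$ so that $f_1(0)=f_3(0)$, and let $\delta=f_1(0)-f_2(0)$.

**Theorem 3.** Let $K\ne0$. For small $\delta\ne0$, the limiting zeros in the upper half of a box independent of $\delta$ are as follows.

| | $\delta>0$ (II metastable) | $\delta<0$ (II stable) |
|---|---|---|
| $K>0$ | One arc forks once; II lies between the branches. | Two disjoint arcs enclose II. |
| $K<0$ | One arc; II owns nothing. | Two arcs merge once, closing a bubble of II. |

When $\delta/K>0$, the unique branching point has height

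$$d_{\rm BP}^2=\frac{2\delta}{K}\,[1+O(\delta)].\tag{8}$$

At this point, let $\rho$ be the density of zeros on the I-II arc, and $\gamma$ the angle between that arc and the I-III arc. Then

$$|\delta|=\pi\rho\,d_{\rm BP}\sin\gamma\,[1+O(\delta)],\qquad|K|=\frac{2\pi\rho\sin\gamma}{d_{\rm BP}}\,[1+O(\delta)].\tag{9}$$

The first row is the scenario of Ref. [2]. The second is the one found for the Blume-Capel model in a complex field [5], where susceptibility takes the place of heat capacity.

Equation (8) shows that $d_{\rm BP}$ alone does not rank stability. A less stable phase has the lower fork if its $K$ is large enough. The product $\pi\rho\,d_{\rm BP}\sin\gamma$ removes this ambiguity: it gives the free-energy excess of an MP from the zeros alone.

Both rows occur in one simple family. Give each site a label $1$, $2$ or $3$, and each unlike bond a temperature-independent factor $e^{-J}$. Let each site carry an internal two-level system, so that

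$$\theta_{1,3}=e^{\mp z}\cosh sz,\qquad\theta_2=e^{-g}\cosh s'z,\qquad0\le s,s'\le1.\tag{10}$$

Each contour site lies within distance two of an unlike bond, so $\tau\ge J/5^D-O(1)$. As $J\to\infty$, Appendix D gives $e_{1,2,3}\to1,0,-1$, $\delta\to g$ and $K\to s^2-s'^2$. At fixed large $J$, $\delta$ is continuous in $g$ and passes through zero. In this family, invisibility can also be global.

**Theorem 4.** Take $s=0$, $s'=1$ and any $g>0$. For sufficiently large $J$, phase II has excess $g+o(1)$ and owns no point of the complex plane. The zeros accumulate only where phases I and III coexist.

*Driven systems*—Theorem 1 uses only the histogram, so it also covers driven steady states whose histograms satisfy its assumptions. Suppose a drive changes the weights, $w_j\to w_je^{h_j}$, but leaves $e_j$ and $c_j$ fixed. The new weights are proportional to the moduli $W_j$ at some complex temperature if and only if

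$$h_j=h_0-e_j\xi-c_jt\quad\text{for all }j,\qquad t\ge0.\tag{11}$$

For three peaks with $K\ne0$, these equations force $t=(h_2-\lambda_1h_1-\lambda_3h_3)/K$.

If $K>0$, a drive that favors phase II therefore acts as an imaginary part $y_{\rm eff}=\sqrt{2t/N}$. Until the fork reaches the real axis, Eq. (5) gives

$$d_{\rm BP}^2(\text{driven})+y_{\rm eff}^2=d_{\rm BP}^2(\text{undriven}).$$

This is a precise form of the correspondence suggested in Ref. [2]. If $K<0$, the same drive would need $t<0$, and no complex temperature in this scaling window reproduces it. With four or more peaks, Eq. (11) has no solution for generic $h_j$.

*Conclusion*—Complex zeros reveal a phase when no mixture of its competitors undercuts it in both free energy and heat capacity. When a fork is present, its height, angle and density give the free-energy excess of the MP. When it is absent, an MP may still lie arbitrarily close to stability. The lattice criterion is local to multiphase coexistence, and borderline cases such as $K=0$ require higher cumulants.

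## Appendix A: Duality

For real numbers $a_k$, and $H(p)=-\sum_kp_k\ln p_k$, we claim

$$\max_\xi\Big[a_j-e_j\xi-\max_{k\ne j}(a_k-e_k\xi)\Big]=\min_p\Big[a_j-\sum_kp_ka_k\Big],\tag{A1}$$

$$\max_\xi\Big[a_j-e_j\xi-\ln\sum_{k\ne j}e^{a_k-e_k\xi}\Big]=\min_p\Big[a_j-\sum_kp_ka_k-H(p)\Big].\tag{A2}$$

The maxima exist because $e_j$ is not extremal. The inequalities "$\le$" follow from $\max_k u_k\ge\sum p_ku_k$ and $\ln\sum e^{u_k}\ge\sum p_ku_k+H(p)$, since $\xi$ cancels for every mixture.

At the maximizer in (A1), the inner maximum is attained both by a phase with energy above $e_j$ and by one with energy below it. Their lever-rule mixture gives equality. At the maximizer in (A2), stationarity says that $p_k\propto e^{a_k-e_k\xi}$ has mean energy $e_j$, and this $p$ gives equality.

The forward implication in Eq. (2) is immediate. For the converse, $\Delta_j$ is continuous and concave in both settings. Hence the set

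$$\{(K_j(p),v):\ \min\Delta_j\le v\le\Delta_j(p)\}$$

is compact and convex. By assumption it misses the cone $\{K\le0,\ v\ge0\}$. Strict separation gives $\mu,\nu\ge0$ with $\mu K_j(p)-\nu\Delta_j(p)>0$ for all $p$. By compactness we may take $\nu>0$, and then $G_j(\mu/\nu)>0$.

## Appendix B: Proof of Theorem 1

In peak $j$ put $X=(E-Ne_{j,N})/\sqrt N$. Then $X/\sqrt N\to0$ in probability, with bounded exponential moments. Hence $e^{-\xi X/\sqrt N}\to1$ in mean, uniformly for bounded $\xi$. The characteristic function of $X$ converges locally uniformly. Therefore, uniformly for bounded $\xi$ and $t$,

$$Z_N(z)=\sum_jW_j(\xi,t)\,e^{-iNe_{j,N}y}+o(1).\tag{B1}$$

The triangle inequality gives (a). Equation (A2) with $a_k=\ln w_k-c_kt$ gives (c).

For (b), fix $(\xi,t)$ outside all the domains. No $W_j$ exceeds the sum of the others, so there are angles $\alpha_j$ with $\sum_jW_je^{i\alpha_j}=0$.

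By Kronecker's theorem, the line $\sigma\mapsto(\sigma(e_j-e_1))_{j\ge2}$ is dense modulo $2\pi$. For any tolerance, a fixed finite segment of it, and every translate of that segment, is dense to that tolerance. Let the tolerance tend to zero slowly. We can then choose $y_N=\sqrt{2t/N}+\sigma_N/N$, with $\sigma_N=o(\sqrt N)$, such that the relative phases in (B1) tend to $\alpha_j-\alpha_1$.

Up to a unimodular factor, $Z_N((\xi+u)/N+iy_N)$ then converges locally uniformly in $u\in\mathbb C$ to $\sum_jW_je^{i\alpha_j-e_ju}$. This function vanishes at $u=0$ but not identically. Hurwitz's theorem supplies zeros with $u_N\to0$. ∎

## Appendix C: Proofs of Theorems 2–4

*Theorem 2.* By (R2),

$$\partial_x(f_j-f_k)=e_k-e_j+O(y_0+\epsilon),$$

which stays away from zero in a small box. At $x=0$ one has $f_j-f_k=O(\epsilon+y^2)$. So each set $\{f_j=f_k\}$ is a $C^1$ graph $x=x_{jk}(y)=O(\epsilon+y^2)$.

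The functions $N^{-1}\ln|Z_N|$ are subharmonic and locally bounded above, uniformly in $N$. By (R1) they converge to $F$ off these graphs. By compactness of subharmonic functions [10], they converge in $L^1_{\rm loc}$. Thus the counting measure of the zeros, divided by $N$, converges to $\nabla^2F/2\pi$.

Owned points have zero-free neighborhoods by (R1). At every other point, $F$ has a corner in the $x$ direction, so the point lies in the support of $\nabla^2F$. The line density is the jump of the normal derivative divided by $2\pi$. This proves (a).

A phase of nonextremal energy can own points only between two of the graphs, hence only where $x=O(\epsilon+y^2)$. There, ${\rm Re}\,z^3=x^3-3xy^2$ and Eq. (7) give

$$f_k=F(0)-\delta_k-e_kx-\tfrac12c_ky^2+O(\epsilon^2+y^4).$$

Apply (A1) with $a_k=-\delta_k-c_ky^2/2$. Its maximizer is also $O(\epsilon+y^2)$, and its value is $G_j(y^2/2)$. This proves (b). ∎

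*Theorem 3.* Now $\epsilon=|\delta|$. Since $f_1(0)=f_3(0)$, Eq. (7) gives $x_{13}=O(y^2+\delta^4)$ and $x_{13}'=O(|y|+\delta^4)$.

Let $q(y)$ be the value of $f_2-f_1$ on this graph. The difference $f_2-f_1$ increases with $x$, while $f_2-f_3$ decreases. If $q(y)<0$, the only unowned point at height $y$ is therefore $x_{13}$. If $q(y)>0$, phase II owns the interval $(x_{12},x_{23})$, and its endpoints are the only unowned points.

On the graph, $q$ equals $f_2-\lambda_1f_1-\lambda_3f_3$, whose linear term cancels:

$$f_2-\lambda_1f_1-\lambda_3f_3={\rm Re}\big[-\delta-\tfrac12Kz^2+bz^3\big]+O(|z|^4+\delta^4).$$

Using also the gradient bound in (R2), we find

$$q(y)=-\delta+\tfrac12Ky^2+O(y^4+\delta^4),\qquad q'(y)=Ky+O(|y|^3+\delta^4).$$

Shrink $y_0$ according to $|K|$. If $\delta/K<0$, then $q$ has the sign of $K$ throughout. If $\delta/K>0$, then $q$ changes sign, and every positive root obeys $y^2=2\delta/K+O(\delta^2)$. At each such root $q'$ has the sign of $K$, so the root is unique. This proves the table and Eq. (8).

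At the root, the derivative of $f_2-f_1$ with respect to arc length along the I-III graph has modulus $|\nabla(f_2-f_1)|\sin\gamma=2\pi\rho\sin\gamma$. This modulus also equals

$$|q'|\,(1+x_{13}'^2)^{-1/2}=|K|\,d_{\rm BP}\,[1+O(\delta)].$$

Together with Eq. (8), this gives Eq. (9). ∎

*Theorem 4.* We use Theorems A and B of Ref. [7], with $\theta=\max_j|\theta_j|$. They apply when:

- the weights are holomorphic and $\theta$ is bounded away from zero;
- $|\partial^\ell\theta_j|\le\theta$ and $|\partial^\ell\omega_Y|\le|Y|^\ell(e^{-\tau}\theta)^{|Y|}$ for $\ell\le2$;
- among ground states with $|\theta_j|\ge e^{-\alpha}\theta$, any two have logarithmic derivatives at least $\alpha$ apart, and any three or more satisfy the convex-polygon condition.

For $\tau\ge\tau_0(\alpha)$, they give (R1) with functions $f_j$ within $e^{-\tau/2}$ of $\ln|\theta_j|$.

In our model $\theta=e^{|x|}$, and the bounds hold on all of $\mathbb C$ with $\tau=J/5^D$. Also $|\theta_2|\le e^{-g}\theta$. With $\alpha=\min(g/2,1)$, only phases I and III enter the last condition. Their logarithmic derivatives are $\mp1$, so it holds. For large $J$,

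$$f_2\le F-g+2e^{-\tau/2}<F$$

everywhere, and $F(0)-f_2(0)=g+O(e^{-\tau/2})$. By (R1), zeros accumulate only where $f_1=f_3$. ∎

## Appendix D: Construction of the metastable pressures

The method is that of Zahradník, Borgs and Imbrie, and Borgs and Kotecký [11]; see also Ref. [7]. We give the argument because the statements in Ref. [7] assume the polygon condition.

*Standard inputs* [12]. Let $Z_j(\Lambda)$ be the partition function with boundary label $j$, and ${\rm Int}_kY$ the part of the interior of $Y$ with label $k$. One has ${\rm diam}\,Y\le|Y|$, $|Y|+|{\rm Int}\,Y|\le|Y|\,{\rm diam}\,Y$ and $|\partial\,{\rm Int}\,Y|\le2D|Y|$.

We use the cluster expansion in the following form, with $\eta=e^{-\tau/16}$. Suppose translation-invariant contour activities and their derivatives up to order four are bounded by $e^{-\tau|Y|/4}$. Then:

- The gas has a pressure $\Pi$ with $\|\Pi\|_{C^4}\le\eta$.
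- The logarithm of its partition function in $\Lambda$ is within $\eta|\partial\Lambda|$ of $\Pi|\Lambda|$, and its derivatives are at most $\eta|\Lambda|$.
- Deleting contours of diameter at least $n$ changes $\Pi$ by at most $\eta^n$ in $C^4$.

*Truncation.* Fix a smooth $\chi:\mathbb R\to[0,1]$, equal to $1$ below $1$ and to $0$ above $2$. We define activities $\kappa_j(Y)$ by induction on the diameter. Let $\phi_j^n$ be $\psi_j$ plus the pressure of the contours with exterior label $j$ and diameter at most $n$. Put $f_j^n={\rm Re}\,\phi_j^n$ and $F^n=\max_jf_j^n$. Let $\tilde Z_j(\Lambda)$ be $\theta_j^{|\Lambda|}$ times the partition function of this gas. For ${\rm diam}\,Y=n$, set

$$\kappa_j(Y)=\omega_Y\theta_j^{-|Y|}\prod_k\chi\big(n(f_k^{n-1}-f_j^{n-1})\big)\frac{Z_k({\rm Int}_kY)}{\tilde Z_j({\rm Int}_kY)}.$$

Wherever all cutoffs for label $j$ equal one, this is the exact contour representation and $\tilde Z_j=Z_j$. On the disc $|z|<\frac12+\frac1{4n+4}$ we prove, by induction on $n$:

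(i) $\kappa_j(Y)$ and its derivatives up to order four are at most $e^{-\tau|Y|/2}$ for ${\rm diam}\,Y\le n$.

(ii) $|Z_k(\Lambda)|\le e^{F^n|\Lambda|+|\partial\Lambda|}$ for all $k$ and ${\rm diam}\,\Lambda\le n$.

*Proof of (i).* On the support of the cutoff, $F^{n-1}-f_j^{n-1}\le2/n$. By (ii) at level $n-1$ and the cluster expansion, the product of ratios is at most $e^{(2+4D)|Y|}$.

Derivatives of the cutoffs and of $\ln\tilde Z_j$ cost powers of $|Y|$. Derivatives of $\omega_Y$ and $Z_k$ are bounded by Cauchy's estimate at radius $1/(8n^D)$. This circle fits in the previous disc, and on it $F^{n-1}|{\rm Int}\,Y|$ varies by $O(1)$. These derivatives therefore also cost only powers of $|Y|$, which are absorbed for large $\tau$.

*Proof of (ii).* Fix $z$ and $k$, and let $a=F^n-f_k^n$. Call a contour with exterior label $k$ small if $a\,{\rm diam}\,Y\le1/2$, and large otherwise. A small contour of diameter $m$ has all cutoffs equal to one, since $ma+2m\eta^m\le1$. If $a>0$, deleting the large contours changes the pressure by at most $\eta^{\max(1,1/(2a))}\le a/4$. If $a=0$, there are none.

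Fix the large external contours, and let ${\rm Ext}$ be their common exterior in $\Lambda$. Resum the small contours in ${\rm Ext}$, and use (ii) at level $n-1$ in the interiors. This gives

$$|Z_k(\Lambda)|\le e^{F^n|\Lambda|+\eta|\partial\Lambda|}\sum_{\{Y\}}e^{-3a|{\rm Ext}|/4}\prod_Ye^{-\tau|Y|/2}.$$

Let $\Xi$ be the partition function of large contours with activity $e^{-\tau|Y|/4}$. Its pressure obeys $0\le\Pi\le\min(\eta,a/4)$. Hence

$$e^{-a|{\rm Ext}|/4}\le e^{-\Pi|\Lambda|}\prod_Ye^{(1+2D)|Y|}\,\Xi({\rm Int}\,Y).$$

Moreover,

$$\sum_{\{Y\}}\prod_Ye^{-\tau|Y|/4}\,\Xi({\rm Int}\,Y)=\Xi(\Lambda)\le e^{\Pi|\Lambda|+\eta|\partial\Lambda|}.$$

Combining the three displays,

$$|Z_k(\Lambda)|\le e^{F^n|\Lambda|+2\eta|\partial\Lambda|}\max_{\{Y\}}e^{-a|{\rm Ext}|/2-\sum|Y|},\tag{D1}$$

which implies (ii). By (i), $\phi_j^n$ converges in $C^4$ to a function $\phi_j$, and we set $f_j={\rm Re}\,\phi_j$.

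*Property (R1).* On the torus, call a contour short if its diameter is at most $n=\lfloor L/4\rfloor$, and long otherwise. The derivation of (D1) applies to regions of the torus containing only short contours. Wrapping clusters add $O(N\eta^{L/4})=o(1)$ to the exponent.

Fixing the long contours and applying (D1) to the remaining regions, we find that configurations with a long contour contribute at most

$$e^{NF+o(1)}\big[\exp(Ne^{-\tau L/16})-1\big]=o(e^{NF}).$$

Every other configuration has an exterior label $k$. For the owning phase $k=j$, all cutoffs equal one, and the contribution is $e^{N\phi_j+o(1)}$. For $k\ne j$, the gap $a$ is bounded below on the compact set, and $|{\rm Ext}|+L\sum|Y|\ge N$. The maximum in (D1) is then at most $e^{-N\min(a/2,1/L)}$, which tends to zero because $D\ge2$. This proves (R1).

*Property (R2).* Take $n=\lfloor1/(4\epsilon)\rfloor$, or let $n\to\infty$ if $\epsilon=0$. All cutoffs up to diameter $n$ equal one near $z=0$. So $\phi_j^n$ is holomorphic there, and real on the real axis. It differs from $\phi_j$ by at most $\eta^{n+1}=O(\epsilon^4)$ in $C^4$. Taylor's theorem gives Eq. (7) and its gradient bound.

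Finally, $\|\phi_j^n-\psi_j\|_{C^4}\le\eta$ gives $e_j=-\psi_j'(0)+O(\eta)$ and $c_j=\psi_j''(0)+O(\eta)$. Uniform convergence in $n$ makes $f_j$ continuous in the couplings. These are the facts used for the model of Eq. (10). ∎
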